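\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\Pp}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\title{Prime Points on Hypersurfaces Fibred by Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horesh and Nevo gave a criterion for Zariski-density of prime points on hypersurfaces that are linear in $n\ge3$ of their variables and have two intertwined coefficients. We replace intertwining by coprimality, prove that prime points approximate local points, and treat two general classes with $n=2$. It follows that the Horesh--Nevo criterion holds for all $n\ge2$, with the one possible exception of the $2\times2$ determinant. We also settle every non-zero integral translate of that determinant variety, which gives cases of the Bourgain--Gamburd--Sarnak conjecture for $\mathrm{SL}_2$ with four simultaneous primes. The main ingredient is an estimate for binary linear equations in primes, averaged with arbitrary weights over coefficients having many prime factors.
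\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

By Vinogradov's method, a linear equation in three or more variables has a Zariski-dense set of prime solutions unless a congruence prevents it. In two variables the same assertion contains the twin prime conjecture. Here, as in \cite{HN}, primes may have either sign, and a \emph{prime point} is one whose coordinates are all prime.

Bourgain, Gamburd and Sarnak \cite[Conj.~1.4]{BGS} proposed an analogue for groups. Let $\Gamma$ be a Zariski-dense group of integral points in a simply connected, absolutely almost simple $\mathbb Q$-group. Let $f$ be a regular function with $k$ irreducible factors, which takes integer values on $\Gamma$, including values coprime to any given integer. They conjecture that $f$ has at most $k$ prime factors on a Zariski-dense subset of $\Gamma$.

Nevo and Sarnak \cite{NS} determined when prime matrices are Zariski-dense among the $n\times n$ matrices of given determinant, for $n\ge3$. Horesh and Nevo isolated the structure behind that proof. They call two integral polynomials \emph{intertwined} if they have the form
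\begin{equation}\label{intertwined}
\textstyle\sum_i\alpha_iu_i+\beta,\qquad \sum_i\alpha_i\tilde u_i+\beta,
\end{equation}
where the variables $u_i,\tilde u_i$ are distinct and do not occur in the polynomials $\alpha_j,\beta$, and where either the $\alpha_i$ are integers whose $\gcd$ is a power of $2$, or two of them are themselves intertwined. Their main theorem is the following.

\begin{thm}[\cite{HN}]\label{HNthm}
Let $\Delta=F_1(y)\xi_1+\dots+F_n(y)\xi_n+G(z)$ have integer coefficients, with all $F_i\ne0$ and $G$ not identically equal to the integer $m$. Suppose that $n\ge3$ and that two of the $F_i$ are intertwined. Then prime points are Zariski-dense in $\{\Delta=m\}$ if and only if there is a point $(\xi,y,z)$ with odd coordinates such that $\Delta(\xi,y,z)\equiv m\pmod{2^{\varepsilon}}$, where $2^{\varepsilon-1}$ exactly divides $\gcd_iF_i(y)$.
\end{thm}

We consider, for $n\ge2$, the more general hypersurface
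\[
\X:\quad F_0(y)+F_1(y)\xi_1+\dots+F_n(y)\xi_n=0,\qquad F_i\in\Z[y_1,\dots,y_N],\quad F_1\cdots F_n\ne0 .
\]
Let $\X_p$ be the set of its points with all coordinates in $\Z_p^\times$ at which $F_1,\dots,F_n$ do not all vanish. In place of intertwining we assume:
\begin{itemize}
\item[(C)] No $n$ of the polynomials $F_0,\dots,F_n$ have a non-constant common factor.
\end{itemize}
When $n=2$ we need one of two further conditions.
\begin{itemize}
\item[(a)] Some variable occurs in $F_0$ but in neither $F_1$ nor $F_2$.
\item[(b)] There are two variables $u,v$ among the $y_j$ such that
\[
F_1=A_1u+A_0,\qquad F_0=G_1u+G_0,\qquad A_0A_1\ne0,
\]
where $u$ does not occur in the polynomials $A_0,A_1,G_0,G_1,F_2$, the variable $v$ does not occur in $F_1$, and the quotient $(A_1G_0-A_0G_1)/F_2$ depends on $v$.
\end{itemize}

\begin{mythm}\label{A}
Assume {\rm(C)}, and if $n=2$ assume also {\rm(a)} or {\rm(b)}. Then prime points are Zariski-dense in $\X$ if and only if $\X_p\neq\emptyset$ for every $p$. In that case, for every finite set $S$ of primes and all non-empty open sets $U_p\subset\X_p$, $p\in S$, some prime point of $\X$ lies in every $U_p$. All its coordinates other than $\xi_2$ can be taken positive.
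\end{mythm}

For intertwined coefficients this leaves a single variety undecided.

\begin{mythm}\label{B}
Theorem \ref{HNthm} holds for every $n\ge2$, except possibly when $n=2$ and, up to an additive constant, $\Delta=\alpha(u\xi_1+\tilde u\xi_2)$ with $\alpha\in\Z$.
\end{mythm}

The exception is the $2\times2$ determinant, which we are unable to treat. We can, however, treat all of its other integral translates.

\begin{mythm}\label{C}
Let $c$ be a non-zero integral $2\times2$ matrix and let $m\ne0$ be an integer. Prime matrices are Zariski-dense in $\{x:\det(x+c)=m\}$ if and only if this variety has a point with entries in $\Z_2^\times$.
\end{mythm}

For example, for every odd $m$ the equation
\[
(p_1+1)\,p_2-p_3\,p_4=m
\]
has a Zariski-dense set of solutions in positive primes.

\begin{rem}
If $F_0$ is a non-zero constant, then (C) is necessary for Zariski-density, since a common factor of $F_1,\dots,F_n$ takes only finitely many values at integral points of $\X$. In general (C) cannot be dropped. The equation $(y^2+6)(\xi_1+\xi_2+\xi_3+\xi_4)=z^2+1$ has $\X_p\neq\emptyset$ for all $p$. It has no integral solution with $y$ odd, because $y^2+6$ then has a prime factor $\equiv3\pmod4$. For $n=2$, condition (C) alone allows $\xi_1-\xi_2=2$.
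\end{rem}

\paragraph{Connection to the Bourgain--Gamburd--Sarnak conjecture.}
Take $m=1$ in Theorem \ref{C}. Together with the approximation statement of Theorem \ref{A}, it proves the conjecture for every congruence subgroup $\Gamma$ of $\mathrm{SL}_2(\Z)$ and
\[
f(\gamma)=\prod_{i,j=1}^2(\gamma_{ij}-c_{ij}),\qquad c\ne0 .
\]
Indeed, if $\Gamma$ has level $q$, choose $\gamma_0\in\Gamma$ with $f(\gamma_0)$ coprime to $2q$, and approximate $\gamma_0-c$ at the primes dividing $2q$.

\paragraph{Earlier work.}
The cases $n\ge3$ and (a) of Theorem \ref{A} need only a fibration argument and the classical circle method. Most of the paper concerns case (b). For the untranslated determinant, Goldston, Graham, Pintz and Y\i ld\i r\i m \cite{GGPY} showed that $p_1p_2-p_3p_4=m$ has infinitely many solutions for at least one $m$ with $1\le m\le6$.

Our proof of (b) uses divisibility graphs, as do Tao \cite{Tao}, Helfgott and Radziwi\l\l{} \cite{HR}, and Pilatte \cite{Pil}. We take a central idea from the preprints of OpenAI \cite{O1,O2}: attach to each vertex a long list of primes, change only a few of them along an edge, and compare high moments with a model in which new primes are independent. Developing that method, Hughes \cite[Theorem 12]{Hug} obtained the Hardy--Littlewood formula for $p+\nu=aq$ on average over products $a$ of sufficiently many primes, with multiplicative weights on $a$. In our problem $a$ must be a shifted prime, so we need arbitrary weights. Theorem \ref{core} allows these, for an equation in which both coefficients vary. We prove it in full and use no result of these preprints.

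\section{The method of proof: prime solutions to binary equations}

Throughout, $X$ is large, $L=\log X$, and $P=L^C$ for a large constant $C$. Fix a smooth function $w:\mathbb R\to[0,1]$, supported in $[1,2]$ and not identically zero. Write $e(\theta)=e^{2\pi i\theta}$, and let $c_k$ be the Ramanujan sum. Following Heath-Brown \cite{HB}, split the von Mangoldt function as
\[
\Lambda=\Lambda^\sharp+\Lambda^\flat,\qquad \Lambda^\sharp(\xi)=\sum_{k\le P}\frac{\mu(k)}{\varphi(k)}c_k(\xi).
\]
Since $c_k(\xi)=\sum_{d\mid(k,\xi)}d\mu(k/d)$, we have
\begin{equation}\label{sharp}
\Lambda^\sharp(\xi)\ll(\log P)^2\,\#\{d\le P:\ d\mid\xi,\ d\text{ squarefree}\}.
\end{equation}

Fix a modulus $q$ and reduced classes $r_1,r_2$. For $\kappa=(\kappa_0,\kappa_1,\kappa_2)\in\Z^3$ with $\kappa_1\kappa_2\ne0$, consider the system
\begin{equation}\label{binary}
\kappa_0+\kappa_1\xi_1+\kappa_2\xi_2=0,\qquad \xi_i\equiv r_i\pmod q .
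\end{equation}
Call $\kappa$ \emph{admissible} if \eqref{binary} has a solution in $p$-adic units for every $p$. Put
\[
\N(\kappa;F)=\sum F(\xi_1)\,w(\xi_1/X)\,\Lambda(|\xi_2|),
\]
summed over the integral solutions of \eqref{binary}.

\begin{lem}\label{main}
If $\kappa$ is admissible, $|\kappa_0|\le X/2$ and $|\kappa_1|,|\kappa_2|\le L^{O(1)}$, then $\N(\kappa;\Lambda^\sharp)\gg X/|\kappa_2|$.
\end{lem}

\begin{proof}
The system is linear and locally soluble, so it is soluble in $\Z$. Its solutions, in $\Z$ or in $\Z_p$, are the values of a pair of linear polynomials $l_1(t),l_2(t)$ with leading coefficients $e_1=q\kappa_2/(\kappa_1,\kappa_2)$ and $e_2=-q\kappa_1/(\kappa_1,\kappa_2)$. By admissibility $l_1l_2$ has no fixed prime divisor. The Siegel--Walfisz theorem gives
\[
\N(\kappa;\Lambda^\sharp)=\frac{X\int w}{|e_1|}\,\frac{|e_2|}{\varphi(|e_2|)}\sum_{k\le P}\mu^2(k)\prod_{p\mid k}\sigma_p+O\big(Xe^{-L^{1/3}}\big),
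\]
where $\sigma_p$ is the mean of $-c_p(l_1(t))/(p-1)$ over the $t\bmod p$ with $p\nmid l_2(t)$. Thus $\sigma_p$ is $(p-1)^{-1}$, $0$ or $-(p-1)^{-2}$, and the last value occurs only for odd $p$. Group the $k$ by their largest divisor composed of primes with $\sigma_p\ge0$. This shows that the sum over $k$ is at least $2-\prod_{p>2}(1+(p-1)^{-2})>1/2$.
\end{proof}

In this range, proper prime powers contribute $O(X^{2/3})$ to $\N(\kappa;\Lambda)$. To find prime solutions it therefore suffices to bound $\N(\kappa;\Lambda^\flat)$ on average. In case (a) we average over $\kappa_0$.

\begin{lem}\label{ternary}
Fix $\kappa_1,\kappa_2$ and $G\in\Z[z]$ of degree $d\ge1$. Let $Z\asymp X^{1/d}$ and let $\mathcal Z$ be any set of integers in $[1,Z]$. If $C$ is large in terms of $d$, then
\[
\sum_{z\in\mathcal Z}\N\big((G(z),\kappa_1,\kappa_2);\Lambda^\flat\big)\ll XZL^{-2}.
\]
\end{lem}

\begin{proof}
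The sum is $\int_0^1S_1(\kappa_1\theta)S_2(\kappa_2\theta)S_3(\theta)\,d\theta$. Here $S_1,S_2$ are the weighted exponential sums over $\xi_1$ and over $|\xi_2|\ll X$, and $S_3(\theta)=\sum_{z\in\mathcal Z}e(\theta G(z))$. We have $\|S_1\|_2,\|S_2\|_2\ll X^{1/2}L^2$. Vinogradov's estimate and the Siegel--Walfisz theorem give $\|S_1\|_\infty\ll XL^4P^{-1/2}$; see \cite{HB}. With $s=2^{d-1}$, Hua's lemma \cite[Theorem 4]{Hua} gives $\|S_3\|_{2s}\ll ZX^{-1/(2s)}L^{O_d(1)}$. By H\"older's inequality the integral is at most
\[
\|S_1\|_\infty^{1/s}\|S_1\|_2^{1-1/s}\|S_2\|_2\|S_3\|_{2s}\ll XZL^{O_d(1)}P^{-1/(2s)}.\qedhere
\]
\end{proof}

In case (b) we must average over $\kappa_1$ and $\kappa_2$. The following estimate is proved in Sections \ref{chains} and \ref{lists}.

\begin{thm}\label{core}
Let $A\ge1$ and $K\ge32A+22$ be integers, let $C$ be sufficiently large in terms of $A$ and $K$, and let $C'>0$. Let $H\le L^{C'}$, and let $\A$ be the set of integers in $[H,2H]$ that are products of $K$ distinct primes, each at least $P$. Let $c,d,h,q,r$ be integers with $1\le c,q,|h|\le L^A$ and $|d|\le L^A$. Then for all real $\alpha_a,\beta_b,g(y)$ of absolute value at most $1$,
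\[
\sum_{a,b\in\A}\alpha_a\beta_b\sum_{\substack{by-a(c\xi+d)=h\\ \xi\equiv r\ (\mathrm{mod}\ q)}}\Lambda^\flat(\xi)\,w(\xi/X)\,g(y)\ll HXL^{-A}.
\]
The implied constant depends only on $A,K,C,C'$ and $w$.
\end{thm}

\paragraph{Notation.}
In this setting we may assume $\A\neq\emptyset$, so that $2H\ge P^K$. Exponents in $L^{O(1)}$ may depend on all the constants. A quantity is \emph{negligible} if it is $O(XL^{-B})$ for every fixed $B$. Put $N_0=\lfloor\log L\rfloor$, and call an integer \emph{heavy} if it has more than $N_0$ distinct prime factors up to $2H$. The proportion of heavy integers in any initial interval is at most $(\sum_{p\le2H}1/p)^{N_0}/N_0!$. So the number of heavy integers up to $XL^{O(1)}$ is negligible.

A function supported on integers of size at most $XL^{O(1)}$ is \emph{essentially bounded by $Z$} if it is at most $L^{O(1)}$ everywhere and $O(Z)$ outside a set of negligible cardinality. By \eqref{sharp}, $\Lambda^\flat(\xi)w(\xi/X)$ is essentially bounded by $L$. Moreover, if $F$ is essentially bounded by $Z$, then
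\begin{equation}\label{ess}
z\mapsto\sum_{a\in\A,\ a\mid z}|F(z/a)|\quad\text{is essentially bounded by }N_0^KZ.
\end{equation}

Suitable coefficients are supplied by a sieve lemma, proved in the Appendix.

\begin{lem}\label{sieve}
Let $A_1>0$ and $A_0\ne0$ be integers, let $q'$ be divisible by each prime factor of $6A_0A_1$, and let $(u^*,q')=1$. Suppose that for $u\equiv u^*\pmod{q'}$ we have $A_1u+A_0=c_0a(u)$, where $c_0$ is a fixed product of primes dividing $q'$ and $(a(u),q')=1$. For each $K_0$ there is $\epsilon>0$ with the following property. Let $H$ be large, and choose one class modulo each prime $p<H^\epsilon$ with $p\nmid q'$. Then, uniformly in this choice, there are $\gg H/(\log H)^3$ primes $u\equiv u^*\pmod{q'}$ outside the chosen classes for which $a(u)$ lies in $[H,2H]$, is squarefree, and has at least $K_0$ prime factors, all at least $H^\epsilon$.
\end{lem}

\section{Congruence conditions: proof of the main theorem}

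By (C), the polynomial defining $\X$ is absolutely irreducible. Near a point of $\X_p$ with $F_i(y)\ne0$, $i\geq1$, the coordinates other than $\xi_i$ vary freely. Hence every non-empty open subset of $\X_p$ is Zariski-dense in $\X$, and the approximation statement of Theorem \ref{A} implies Zariski-density. Conversely, a Zariski-dense set of prime points contains one with $F_1(y)\ne0$ and no coordinate equal to $\pm p$, and this point lies in $\X_p$.

It remains to prove the approximation statement, assuming that every $\X_p$ is non-empty. We may enlarge $S$ at will. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $p$ is odd and at least two of $\kappa_0,\dots,\kappa_n\in\Z_p$ are units, then $\kappa_0+\sum\kappa_i\xi_i=0$ is soluble in units.
\end{itemize}
Indeed, take $i\ge1$ with $\kappa_i$ a unit, choose units $\xi_j$, $j\ne i$, for which $\kappa_0+\sum_{j\ne i}\kappa_j\xi_j$ is a unit, and solve for $\xi_i$.

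\begin{lem}\label{slice}
If $N\ge1$, there are infinitely many positive primes $t$ for which the slice $\X\cap\{y_1=t\}$ satisfies {\rm(C)}, has a point in $\X_p$ for every $p$, and meets $U_p$ for every $p\in S$.
\end{lem}

\begin{proof}
Condition (C) says that the common zeros of any $n$ of the $F_i$ have codimension at least $2$. This persists on all but finitely many slices.

Regard any $n$ of the $F_i$ as polynomials in $y_2,\dots,y_N$. Their coefficients lie in $\Z[y_1]$ and have no non-constant common factor, so they generate an ideal containing a non-zero integer. Hence, for all large $p$ and \emph{every} $t$, at least two of the polynomials $F_i(t,\cdot)$ are non-zero modulo $p$. For $p$ large in terms of the degrees, their product is non-zero at some point of $(\mathbb F_p^\times)^{N-1}$. By $(*)$, the slice then has the required local point in the remaining variables. (It is in these variables that local points of the slice are understood, also when $p=t$.)

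Add the finitely many other primes to $S$, and choose a point in each $U_p$. By Dirichlet's theorem there are infinitely many primes $t$ that are as close as we wish to the $y_1$-coordinates of all these points. The corresponding slices meet every $U_p$.
\end{proof}

The non-vanishing of $F_1\cdots F_n$, and conditions (a) and (b), persist for all but finitely many $t$ if $y_1$ is not one of the distinguished variables. So we may specialize all other variables, one at a time.

\paragraph{The case $n\ge3$.}
Specialize all the $y_j$, and then regard $\xi_3,\dots,\xi_n$ as the base variables. This gives a hypersurface with $n=2$ satisfying (C) and (a).

\medskip
From now on $n=2$. Choose a point with $F_1\ne0$ in each $U_p$. There are moduli $q\mid q'$, whose prime factors are exactly those in $S$, and reduced classes $r_1,r_2\bmod q$ and $y^*\bmod q'$, with two properties for each $p\in S$. First, every point of $\X(\Z_p)$ in these classes lies in $U_p$. Second, every $y\equiv y^*\pmod{q'}$ lifts to such a point. We shall always have $2\in S$. By $(*)$, the triple $(F_0(y),F_1(y),F_2(y))$ is then admissible whenever $y\equiv y^*$ and no prime outside $S$ divides two of its entries.

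\paragraph{Case (a).}
We may assume that $N=1$, that $F_1,F_2$ are constants whose prime factors lie in $S$, and that $F_0$ has degree $d\ge1$. Choose $Z\asymp X^{1/d}$ with $|F_0|\le X/2$ on $[1,Z]$. Sum $\N((F_0(z),F_1,F_2);\Lambda)$ over the primes $z\le Z$ in the class $y^*$. By Lemmas \ref{main} and \ref{ternary} the sum is $\gg XZ/L$, so the required prime point exists.

\paragraph{Case (b).}
We may assume that $y=(u,v)$, that $A_1>0$ and $A_0\neq0$ are integers, and that $F_2,G_0,G_1\in\Z[v]$. By (C), these three polynomials have no non-constant common factor. Let $S$ contain the primes modulo which they have a common root, and those dividing $6A_0A_1$. Taking $q'$ large, we have $F_1(u)=c_0a(u)$ as in Lemma \ref{sieve}. Multiplied by $A_1$, the equation of $\X$ becomes
\begin{equation}\label{shape}
c_0a(u)\big(A_1\xi_1+G_1(v)\big)+b_v\xi_2+e_v=0,
\end{equation}
where $b_v=A_1F_2(v)$ and $e_v=A_1G_0(v)-A_0G_1(v)$.

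Let $Y=L^{10}$, and let $v$ run over the primes in $[Y,2Y]$ in its prescribed class. The $b_v$ have constant sign, $|b_v|\asymp Y_1:=Y^{\deg F_2}$, and $e_v\ne0$. Choose the constants in the following order. Take $A$ large in terms of the degrees of the polynomials. Take $\epsilon$ from Lemma \ref{sieve} with $K_0=32A+22$. Take $C$ large enough for Theorem \ref{core} with every $K\in[K_0,2/\epsilon]$, and so that $P>|b_ve_v|$. Finally put $H=P^{1/\epsilon}$ and $M_1=HX/Y_1$.

Fix $v$. For each $p\notin S$ dividing $F_2(v)$, the congruence $F_0(u,v)\equiv0\pmod p$ holds in at most one class of $u$. Apply Lemma \ref{sieve}, excluding these classes. A prime outside $S$ dividing $F_1(u)$ is then at least $P$, so it divides neither $F_2(v)$ nor $A_1F_0=G_1F_1+e_v$. Thus all the resulting pairs $(u,v)$ give admissible triples.

Keep only the pairs for which $a(u)$ has exactly $K$ prime factors, with $K$ the most frequent value. Let $\A_v\subset\A$ be the set of values $a(u)$ that remain for a given $v$. By Lemma \ref{main}, the total contribution of $\Lambda^\sharp$ is
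\begin{equation}\label{lower}
\gg\frac{Y}{\log Y}\,\frac{H}{(\log H)^3}\,\frac X{Y_1}\gg\frac{YM_1}{L}.
\end{equation}

Let $\Psi_v(\xi_2)$ be the sum of $\Lambda^\flat(\xi_1)w(\xi_1/X)$ over the solutions of \eqref{shape} with $a\in\A_v$ and $\xi_1\equiv r_1\pmod q$. It is supported on $|\xi_2|\ll M_1$, and by \eqref{ess} it is essentially bounded by $L^2$. By Cauchy--Schwarz, the total contribution $\mathcal E$ of $\Lambda^\flat$ satisfies
\[
\mathcal E^2\ll L^2M_1\sum_{v,v'}\sum_{\xi_2\in\Z}\Psi_v(\xi_2)\Psi_{v'}(\xi_2).
\]
Since $e_v/b_v$ is a non-constant rational function, only $O(Y)$ pairs have $b_{v'}e_v=b_ve_{v'}$. For each of them the inner sum is $O(L^4M_1)$.

For any other pair, eliminate $\xi_2$ from the two equations \eqref{shape}. This gives $a'y-a(c\xi_1+d)=h$, where
\begin{gather*}
y=|b_v|c_0(A_1\xi_1'+G_1(v')),\qquad c=|b_{v'}|c_0A_1,\qquad d=|b_{v'}|c_0G_1(v),\\
h=\pm(b_{v'}e_v-b_ve_{v'})\ne0 .
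\end{gather*}
The integrality of $\xi_2$ depends only on $a$ and $\xi_1$ modulo $b_v$. Fix these two classes and apply Theorem \ref{core}, noting that the weight on $y$ is essentially bounded by $L$. The inner sum is $O(Y_1^2HXL^{1-A})$, which is $O(M_1/Y)$ for large $A$.

Hence $\mathcal E^2\ll L^6YM_1^2$, that is, $\mathcal E\ll YM_1L^{-2}$. Comparison with \eqref{lower} completes the proof of Theorem \ref{A}.\qed

\section{Intertwined polynomials and the translated determinant}

\begin{proof}[Proof of Theorem \ref{B}]
A common factor of the polynomials \eqref{intertwined} involves no $u_i$, so it divides every $\alpha_i$. By induction, intertwined polynomials are therefore coprime. Also $F_0=G(z)-m$ is coprime to every $F_i(y)$, so (C) holds.

Let $p$ be odd. We claim that two intertwined polynomials are simultaneously non-zero modulo $p$ at some point with unit coordinates. Inductively, some $\alpha_i$ can be made non-zero, and then $u_i$ and $\tilde u_i$ need each avoid only one class. By $(*)$, it follows that $\X_p\ne\emptyset$.

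The condition $\X_2\ne\emptyset$ is equivalent to the condition in Theorem \ref{HNthm}. In one direction, approximate a point of $\X_2$ by an integral vector. In the other, choose $i$ with $2^{\varepsilon-1}$ exactly dividing $F_i(y)$, and change $\xi_i$ by an element of $2\Z_2$.

It remains to check (a) or (b) when $n=2$. If $G$ is not constant, (a) holds. Otherwise choose $i$ with $\alpha_i\ne0$, and put $u=u_i$, $v=\tilde u_i$. Then (b) holds unless $F_1=\alpha_iu_i$. In that case $\beta=0$ and only one $\alpha_i$ is non-zero, so it is an integer. This is the stated exception.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Permuting rows and columns, which at most changes the sign of $m$, we may assume $c_{11}\ne0$. The equation is
\[
(u+c_{11})(\xi_1+c_{22})-(v+c_{12})(\xi_2+c_{21})-m=0 .
\]
Thus $F_1=u+c_{11}$, $F_2=-(v+c_{12})$ and $F_0=c_{22}F_1+c_{21}F_2-m$. These are pairwise coprime since $m\ne0$. The quotient in (b) is $c_{21}-m/F_2$, which depends on $v$. For odd $p$ there are units $u,v$ with $F_1F_2$ a unit, so $\X_p\ne\emptyset$ by $(*)$. Theorem \ref{A} now applies.
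\end{proof}

\section{Chains of binary equations}\label{chains}

We begin the proof of Theorem \ref{core}. Put
\[
B=8A+5,\qquad Q=L^{3B+1},\qquad T=\lfloor H^2/Q^2\rfloor,\qquad M=cX,
\]
so that $K\ge4B+2$. Since $C$ is large, $P$ exceeds any given power of $L$ whose exponent depends only on $A$ and $K$. In particular $P>|h|$ and $T\ge P$.

Define $f(c\xi+d)=\Lambda^\flat(\xi)w(\xi/X)$ for $\xi\equiv r\pmod q$, and $f=0$ elsewhere. Define an operator on $\ell^2(\Z)$ by
\[
Ef(y)=\frac1H\sum_{a,b\in\A}\alpha_a\beta_b\sum_{x:\,by=ax+h}f(x).
\]
The sum to be estimated is $H\langle Ef,g\rangle$.

For $\ba,\bb\in\A^3$ write $a=a_1a_2a_3$, $b=b_1b_2b_3$, and
\[
W=\alpha_{a_1}\beta_{a_2}\alpha_{a_3}\cdot\beta_{b_1}\alpha_{b_2}\beta_{b_3},\qquad k=h(a_2a_3-b_1a_3+b_1b_2).
\]
The form $\mathsf T(f,g)=\langle EE^*Ef,g\rangle$ is the sum of $H^{-3}Wf(x_0)g(x_3)$ over all \emph{chains}
\begin{equation}\label{chain}
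b_1x_1=a_1x_0+h,\qquad b_2x_2=a_2x_1-h,\qquad b_3x_3=a_3x_2+h .
\end{equation}
Every chain satisfies $bx_3-ax_0=k$. If $ab$ is squarefree, every integral solution of this equation comes from a chain, as one sees by reducing modulo $b_1$ and then $b_2$. We use chains of length three because the term $b_1a_3$ in $k$ will provide cancellation. We compare $\mathsf T$ with
\[
\mathsf M(f,g)=\frac1{H^3}\sum_{\ba,\bb}W\sum_{x,y}f(x)g(y)\,\Phi(by-ax-k),\qquad
\Phi(j)=\frac{\one_{0\le j<T}}{T}\sum_{l\le Q}c_l(j).
\]
Note that $|\Phi|\le Q^2/T$.

\begin{prop}\label{minor}
For any real $f,g$ bounded by $1$ and supported in $[M/10,10M]$, we have $\mathsf T(f,g)-\mathsf M(f,g)\ll ML^{-B}$.
\end{prop}

\begin{prop}\label{major}
For the function $f$ defined above, and any $g$ supported in $[M/10,10M]$ and essentially bounded by $L^2$, we have $\mathsf M(f,g)\ll ML^{-B}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{core}]
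The functions $f$ and $Ef$ are supported in $[M/10,10M]$. By \eqref{ess} they are essentially bounded by $L$ and $L^2$ respectively. The kernels of $\mathsf T$ and $\mathsf M$ have absolute row and column sums at most $L^{O(1)}$, so the exceptional values contribute negligibly. The two propositions give $\mathsf T(f,Ef)\ll ML^{3-B}$. Hence
\[
\|Ef\|^4\le\|f\|^2\|E^*Ef\|^2=\|f\|^2\,\mathsf T(f,Ef)\ll M^2L^{5-B}=M^2L^{-8A}.
\]
Therefore $H\langle Ef,g\rangle\ll HML^{-2A}\le HXL^{-A}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{major}]
Put $N=H^2M$ and
\[
f_1(z)=\sum_{a_1x+h=z}\alpha_{a_1}f(x),\quad f_2(z)=\sum_{a_2\mid z}\beta_{a_2}f_1(z/a_2),\quad g_2(z')=\sum_{b_2(b_3y-h)=z'}\alpha_{b_2}\beta_{b_3}g(y).
\]
By \eqref{ess}, $\|f_1\|^2\ll HML^3$, $\|f_2\|^2\ll NL^3$ and $\|g_2\|^2\ll NL^5$. We have
\[
\mathsf M(f,g)=H^{-3}\sum_{b_1,a_3}\beta_{b_1}\alpha_{a_3}\sum_{z,z'}f_2(z)g_2(z')\,\Phi(b_1z'-a_3z+hb_1a_3).
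\]
Expand the Ramanujan sums into at most $Q^2$ exponentials. For each of them, fix $a_1,a_2,\xi$ modulo its denominator. This replaces the weights in $f_2$ by other weights bounded by $1$, replaces $q$ by a modulus at most $QL^A\le P$, and makes the exponential independent of $z$. We keep the same notation. Given $b_1,a_3,z'$, the variable $z$ runs over $U$ consecutive integers, with $|U-T/a_3|\le1$, and each such interval arises from $O(1)$ values of $z'$. Thus
\[
\mathsf M(f,g)\ll\frac{Q^5}{HT}\|g_2\|\max\mathcal I^{1/2},\qquad
\mathcal I=\sum_{z_0}\Big|\sum_{z_0<z\le z_0+U}f_2(z)\Big|^2 .
\]
It suffices to prove $\mathcal I\ll U^2NL^{3-B'}$, where $B'$ is large in terms of $B$.

Let $D_1(t)=\sum f_1(z)z^{-it}$ and $D_2(t)=\sum\beta_{a_2}a_2^{-it}$. The Parseval bound for short sums (see the proof of \cite[Lemma 14]{MR}) gives
\[
\mathcal I\ll\frac{U^2}N\int_{\mathbb R}|D_1(t)D_2(t)|^2\min\Big(1,\frac{N^2}{U^2t^2}\Big)\,dt .
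\]
Put $T_1=L^{B'}N/U\asymp HMQ^2L^{B'}$, so that $T_1\le N$. Let $\mathcal T$ be the set of $|t|\le T_1$ with $|D_2(t)|>HQ^{-1}L^{-B'}$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}, applied to $D_1D_2$ on dyadic ranges, bounds the integral over $|t|>T_1$ by $O(N^2L^{3-2B'})$. Applied to $D_1$, it bounds the integral over $[-T_1,T_1]\setminus\mathcal T$ by $O(N^2L^{3-B'})$.

Apply the same theorem to $D_2^{\,j}$ with $j=\lceil\log T_1/\log H\rceil\le2L/(C\log L)$. Its coefficients are at most $j^{jK}$, and their absolute sum is at most $(2H)^j$. So, for large $C$,
\[
|\mathcal T|\ll(4j^KQ^2L^{2B'})^j\le X^{1/200}.
\]
On $\mathcal T$ we sum trivially over $a_1$ and $a_2$, losing $L^{O(1)}$. It is then enough to show that for real $|\tau|\le2L^A$,
\begin{equation}\label{goal}
\int_{\mathcal T}|D(t)|^2dt\ll X^2e^{-L^{1/5}},\qquad D(t)=\sum_{\xi\equiv r\,(q)}\Lambda^\flat(\xi)w(\xi/X)(\xi+\tau)^{-it}.
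\end{equation}

The function $\Lambda^\sharp\one_{\xi\equiv r\,(q)}$ is a combination of $L^{O(1)}$ additive characters of modulus at most $qP$. Since $q\le P$, its mean is $\one_{(r,q)=1}/\varphi(q)$. Use Poisson summation when $|t|\le X^{0.9}$, and van der Corput's second derivative test otherwise. This shows that the sum in \eqref{goal}, with $\Lambda^\sharp$ in place of $\Lambda^\flat$, equals
\[
\frac{\one_{(r,q)=1}}{\varphi(q)}\int w(\xi/X)(\xi+\tau)^{-it}d\xi+O(X^{0.6}).
\]
For $\Lambda$, use the explicit formula with the weight $y\mapsto w(y)(1+\tau/(Xy))^{-it}$. Its $j$th derivative is $O_j(U_1^j)$ for some $U_1=L^{O(1)}$. The pole gives the same main term, and hence
\[
D(t)\ll X^{0.99}L^{O(1)}+\sum_\rho X^{\Re\rho}\big(1+|\Im\rho-t|/U_1\big)^{-2}.
\]
Here $\rho$ runs over the zeros of the $L$-functions modulo $q$ with $\Re\rho\ge0.99$ and $|\Im\rho|\le X^{1.05}$. There are at most $L^{O(1)}$ of these in each unit range of heights, so
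\[
\int_{\mathcal T}|D(t)|^2dt\ll X^{1.99}+L^{O(1)}\sum_\rho X^{2\Re\rho}.
\]
By \cite[Corollary 1]{Pin}, for $\sigma\ge0.99$ and $T'\ge3$ these $L$-functions have $O((qT')^{1.6(1-\sigma)})$ zeros with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T'$. In our range this is $O(X^{1.8(1-\sigma)})$. The Vinogradov--Korobov region and Siegel's theorem give $\Re\rho\le1-L^{-3/4}$. Partial summation now proves \eqref{goal}.
\end{proof}

\section{Lists of primes: proof of Proposition \ref{minor}}\label{lists}

Let $\Pp$ be the set of primes in $[P,2H]$, so that $V=\sum_{p\in\Pp}1/p\asymp1$. Put
\[
\nu=3K,\qquad J=\lfloor L^{1/2}\rfloor,\qquad \ell=\lfloor J\log L\rfloor,\qquad R=\lfloor J(\log L)^3\rfloor .
\]
Let $\U_j$ be the set of products of $j$ distinct primes of $\Pp$, and let $Z_j=\sum_{u\in\U_j}1/u$. Since $(V-j/P)Z_{j-1}\le jZ_j\le VZ_{j-1}$, we have $Z_J\ge L^{-O(J)}$, and $Z_{J-i}\asymp J^iZ_J$ for bounded $i$.

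\subsection{The lifted operator}

Call $u\in\U_J$ \emph{bad} if, for some $1\le j\le K$, it has three pairwise coprime divisors in $\U_j$ that are all congruent modulo one prime of $\Pp$. Otherwise call it \emph{good}.

\begin{lem}\label{good}
We have $\sum_{u\ \mathrm{bad}}1/u\ll J^\nu Z_J(\log L)/P$. If $u$ is good and $p\in\Pp$ does not divide $u$, then each class modulo $p$ contains $O(1)$ divisors of $u$ lying in $\U_K$.
\end{lem}

\begin{proof}
Distinct $d_1,d_2\in\U_j$ are congruent modulo only $O(1)$ primes $p\in\Pp$. For each such $p$, the sum of $1/d_3$ over $d_3\in\U_j$ in their class is $O((\log L)/P)$. The remaining factor of $u$ contributes at most $Z_{J-3j}$. This proves the first claim.

By the sunflower lemma \cite{ER}, any family of more than $2^KK!$ sets of size $K$ contains three whose pairwise intersections coincide. So if a class contained more than $2^KK!$ such divisors, three of them would be $d_0d_1,d_0d_2,d_0d_3$ with $d_1,d_2,d_3$ pairwise coprime. Cancelling $d_0$ shows that $u$ is bad.
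\end{proof}

An \emph{edge} is a triple $e=(D,\ba,\bb)\in\U_{J-\nu}\times\A^3\times\A^3$ with $Dab$ squarefree and with $Da$ and $Db$ good. Put $W_e=W\sqrt{ab}/H^3$, which is $O(1)$, and
\[
t_0=0,\qquad t_1=hDa_2a_3,\qquad t_2=t_1-hDb_1a_3,\qquad t_3=t_2+hDb_1b_2=Dk .
\]
Let $N_{e,i}(n)$ be the number of primes of $\Pp$ that divide $n+t_i$ but not $Dab$. Let $\chi_e(n)$ be the indicator that $N_{e,i}(n)\le N_0$ for $i=0,1,2,3$.

Consider square-summable functions of $(n,u)$, with $n\in\Z$ and $u$ good, that vanish unless $u\mid n$. Define an operator $\K$ on this space by
\begin{equation}\label{K}
\langle\K\psi,\phi\rangle=\sum_eW_e\sum_{n,j}\big(\chi_e(n)\one_{j=0}-\Phi(j)\big)\,\psi(n,Da)\,\phi\big(n+D(k+j),Db\big).
\end{equation}
Its absolute row and column sums are at most $L^{O(1)}$, and it moves $n$ by at most $L^{O(J)}$. For $f,g$ as in Proposition \ref{minor}, put $\tilde f(ux,u)=u^{-1/2}f(x)$, and define $\tilde g$ in the same way. Then $\|\tilde f\|^2,\|\tilde g\|^2\ll MZ_J$.

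\begin{lem}\label{lift}
We have $\langle\K\tilde f,\tilde g\rangle=Z_{J-\nu}\big(\mathsf T(f,g)-\mathsf M(f,g)+O(ML^{-B})\big)$.
\end{lem}

\begin{proof}
The left side is
\[
\sum_e\frac{W}{DH^3}\sum_{x,y}\big(\chi_e(Dax)\one_{by-ax=k}-\Phi(by-ax-k)\big)f(x)g(y).
\]
In a chain, $Dax_0+t_i$ is $x_i$ times a divisor of $Dab$. So $\chi_e=1$ unless some $x_i$ is heavy, and such chains contribute negligibly. We may therefore drop $\chi_e$.

For given $\ba,\bb$, the number of $x,y\asymp M$ with a prescribed value of $by-ax$ is $O((a,b)M/H^3)$, and this value must be a multiple of $(a,b)$. So
\begin{equation}\label{count}
\sum_{x,y\asymp M}|\Phi(by-ax-k)|\ll Q^2\big(1+(a,b)/T\big)M/H^3 .
\end{equation}
For squarefree $ab$ we now extend the sum to all $D\in\U_{J-\nu}$. The $D$ with $(D,ab)>1$ have reciprocal sum $O(JZ_{J-\nu}/P)$. Each $u$ has at most $J^\nu$ factorizations $Da_1a_2a_3$, so Lemma \ref{good} controls the terms with $Da$ or $Db$ bad. The total error is $O(Z_{J-\nu}MQ^2J^\nu(\log L)/P)$, which is acceptable.

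It remains to bound the terms of $\mathsf M$ and $\mathsf T$ with $ab$ not squarefree. There are $O(H^6/P)$ such pairs $\ba,\bb$. Also $\sum_{\ba,\bb}(a,b)\ll H^6$, because each $a$ has $O(1)$ divisors. By \eqref{count}, the contribution to $\mathsf M$ is $O(MQ^2/P)$.

For $\mathsf T$ we may assume that no $x_i$ is heavy. Fix $x_0$, and choose $a_1,b_1,a_2,b_2,a_3,b_3$ in this order. There are $O(H)$ choices for each $a_i$, and by \eqref{chain} there are $O(N_0^K)$ choices for each $b_i$. We have $(a_i,b_i)=1$ because $P>|h|$. So for some $i$, a prime $p$ dividing an earlier $a_j$ or $b_j$, $j<i$, divides $a_i$ or $b_i$. Then $p\mid a_i$ or $a_ix_{i-1}\equiv\pm h\not\equiv0\pmod p$, which leaves $O(H/P)$ choices for $a_i$. The contribution is $O(MN_0^\nu/P)$.
\end{proof}

Since $Z_{J-\nu}\asymp J^\nu Z_J$, Proposition \ref{minor} will follow from the bound
\begin{equation}\label{target}
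\|\K\tilde f\|\ll J^\nu L^{-B}(MZ_J)^{1/2}.
\end{equation}

\subsection{Functions of low degree}

Let $\omega$ be uniformly distributed in $\Omega=\prod_{p\in\Pp}\Z/p\Z$. Write $\E_d$ for averaging over the coordinates $p\mid d$, and put $\partial_p=1-\E_p$ and $\partial_d=\prod_{p\mid d}\partial_p$. A function $F$ on $\Omega$ has \emph{degree at most $R$} if it is a sum of functions that each depend on at most $R$ coordinates. Expanding such an $F$ in characters gives
\begin{equation}\label{infl}
\sum_p\|\partial_pF\|^2\le R\|F\|^2,\qquad \sum_{j\le\nu}\sum_{d\in\U_j}\|\partial_dF\|^2\ll R^\nu\|F\|^2 .
\end{equation}

Let $\mathcal H$ be the space of real functions
\[
\psi(\omega,s,u)=\one_{u\mid\omega+s}\,\psi_{s,u}(\omega)\qquad(s\in\Z,\ u\text{ good}),
\]
where $\psi_{s,u}$ does not depend on the coordinates $p\mid u$, and vanishes for all but finitely many $s$. The norm is given by $\|\psi\|^2=\E\sum_{s,u}\psi^2=\sum_{s,u}u^{-1}\|\psi_{s,u}\|^2$. We say that $\psi$ has degree at most $R$ if every $\psi_{s,u}$ does. For each $\omega$, formula \eqref{K}, with $s$ in place of $n$ and $\chi_e(\omega+s)$ in place of $\chi_e(n)$, defines an operator. Together these give an operator $\mathbf K$ on $\mathcal H$, of norm at most $L^{O(1)}$.

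\begin{lem}\label{low}
If $\psi,\phi\in\mathcal H$ have degree at most $R$, then $\langle\mathbf K\psi,\phi\rangle\ll J^\nu L^{-B}\|\psi\|\|\phi\|$.
\end{lem}

\begin{proof}
In the term indexed by $e,s,j$, put $s'=s+D(k+j)$. We first show that, with an acceptable error, we may replace $\psi_{s,Da}$ by $\E_b\psi_{s,Da}$, replace $\phi_{s',Db}$ by $\E_a\phi_{s',Db}$, and drop $\chi_e$.

\emph{Step 1: four estimates.} Fix $s,u$. Write $F=\psi_{s,u}$ and $I_{e,j}=\one_{b\mid\omega+s'}$, and evaluate $\chi_e$ and $N_{e,i}$ at $\omega+s$. Summing over the edges with $Da=u$, we claim that
\begin{align}
\sum_e\E\big[I_{e,j}(\E_bF)^2\big]&\ll J^\nu\|F\|^2,\label{e1}\\
\sum_e\E\big[I_{e,0}\,\chi_e\,(F-\E_bF)^2\big]&\ll N_0^\nu RJ^{\nu-K}\|F\|^2,\label{e2}\\
\sum_e\E\big[I_{e,0}\one_{N_{e,i}>N_0}(\E_bF)^2\big]&\ll RJ^{\nu-K}\|F\|^2\qquad(i=1,2,3),\label{e3}\\
\sum_{e,j}|\Phi(j)|\,\E\big[I_{e,j}(F-\E_bF)^2\big]&\ll Q^2R^\nu J^\nu P^{-1}\|F\|^2.\label{e4}
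\end{align}
There are at most $J^K$ choices for each $a_i$, and $\sum_\bb1/b\ll1$. This gives \eqref{e1}.

For the next two estimates, note that
\[
t_i-t_{i-1}=\pm hu\,\frac{b_1\cdots b_{i-1}}{a_1\cdots a_i},\qquad b_i\mid t_3-t_i .
\]
So Lemma \ref{good} has the following consequence.
\begin{itemize}
\item[$(\dagger)$] Fix $\omega$, the $a_j,b_j$ with $j<i$, and $p\in\Pp$ not dividing $ub_1\cdots b_{i-1}$. Then $p\mid\omega+s+t_i$ for only $O(1)$ choices of $a_i$.
\end{itemize}

To prove \eqref{e2}, let $b_{<p}$ be the product of the primes less than $p$ that divide $b$. Then $F-\E_bF=\sum_{p\mid b}\E_{b_{<p}}\partial_pF$. Since $\chi_e$ does not depend on the coordinates dividing $b$, Cauchy--Schwarz bounds the left side of \eqref{e2} by
\[
\nu\sum_p\E\big[(\partial_pF)^2\,\Theta_p\big],\qquad \Theta_p(\omega)=\sum_{e:\,p\mid b}\frac{\chi_e}{b_{<p}}\,\one_{(b/b_{<p})\,\mid\,\omega+s+t_3}.
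\]
Fix $\omega$ and $p$, and sum over $a_1,b_1,a_2,b_2,a_3,b_3$ in this order. When $b_i$ is chosen, $t_i$ is already known. Each prime of $b_i$ either carries its reciprocal as a weight or divides $\omega+s+t_i$. If $\chi_e=1$, the latter has at most $N_0+\nu$ prime factors in $\Pp$ that do not divide $u$. So each sum over $b_i$ contributes $O(N_0^K)$. For the index $i$ with $p\mid b_i$, there are $O(1)$ choices of $a_i$ by $(\dagger)$. Hence $\Theta_p\ll N_0^\nu J^{\nu-K}$, and \eqref{infl} gives \eqref{e2}.

To prove \eqref{e3}, fix $e$ and $i$. For $p\nmid ub$ put $\eta_p=\one_{p\mid\omega+s+t_i}$, so that $N_{e,i}=\sum\eta_p$. Let
\[
m_l=\E\big[F^2\one_{N_{e,i}\ge l}\big],\qquad \iota_e=\sum_{p\nmid ub}\E\big[\eta_p(\partial_pF)^2\big].
\]
We have $l\one_{N_{e,i}\ge l}\le\sum_p\eta_p\one_{N_{e,i}-\eta_p\ge l-1}$ and $F^2\le2(\partial_pF)^2+2(\E_pF)^2$. Neither $N_{e,i}-\eta_p$ nor $\E_pF$ depends on the coordinate $p$. Therefore $lm_l\le2\iota_e+2Vm_{l-1}$, and by iteration
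\[
m_l\le2e^{2V}\iota_e+\frac{(2V)^l}{l!}\|F\|^2 .
\]
The term of \eqref{e3} indexed by $e$ is at most $m_{N_0+1}/b$. For $l=N_0+1$, the factor $(2V)^l/l!$ is smaller than any fixed power of $1/L$. By $(\dagger)$ and \eqref{infl}, $\sum_e\iota_e/b\ll J^{\nu-K}R\|F\|^2$. This proves \eqref{e3}.

To prove \eqref{e4}, write $F-\E_bF=\sum_{1<d\mid b}\E_{b/d}\partial_dF$. For fixed $\omega$, the condition $d\mid\omega+s'$ confines $j$ to one class modulo $d$. The sum of $|\Phi(j)|$ over that class is at most $Q^2(1/d+1/T)\le2Q^2/P$. So the left side of \eqref{e4} is
\[
\ll\frac{Q^2}P\sum_e\sum_{1<d\mid b}\frac db\,\|\partial_dF\|^2 .
\]
For each $d$ we have $\sum_{\bb:\,d\mid b}d/b\ll1$, and \eqref{infl} gives \eqref{e4}.

\emph{Step 2: the replacement.} Reversing an edge exchanges $(a_1,a_2,a_3)$ with $(b_3,b_2,b_1)$ and changes the signs of $h$ and $j$. So the same estimates hold for $F'=\phi_{s',Db}$, with $i=0,1,2$ in \eqref{e3}. Write $\bar F=\E_bF$ and $\bar F'=\E_aF'$. Then
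\[
\chi_eFF'-\bar F\bar F'=\chi_e\big[(F-\bar F)(F'-\bar F')+(F-\bar F)\bar F'+\bar F(F'-\bar F')\big]-(1-\chi_e)\bar F\bar F' .
\]
Apply Cauchy--Schwarz to each term, summing the four estimates over $s,u$ with weight $1/u$. In the last term use $1-\chi_e\le\sum_i\one_{N_{e,i}>N_0}$, attaching $i=0$ to $\bar F'$ and the other values of $i$ to $\bar F$. Treat the terms containing $\Phi$ in the same way, with $1$ in place of $\chi_e$. The total error is
\[
\ll J^\nu\Big((N_0^\nu RJ^{-K})^{1/2}+Q^2(R^\nu/P)^{1/2}\Big)\|\psi\|\|\phi\| .
\]
This is acceptable, because $K\ge4B+2$ and $C$ is large.

\emph{Step 3: the remaining form.} The conditions $Da\mid\omega+s$ and $Db\mid\omega+s'$ have joint probability $1/(Dab)$, and they are independent of $\bar F\bar F'$. Also $\E[\bar F\bar F']=\E[FF']$, since $F=\E_aF$ and $F'=\E_bF'$. Taking Fourier transforms in $s$, the remaining form is
\[
\E\int_0^1\sum_D\frac{1-\hat\Phi(D\theta)}D\sum_{\ba,\bb}\frac{W_e}{ab}\,e(D\theta k)\,\hat\psi(\theta,Da)\overline{\hat\phi(\theta,Db)}\,d\theta,
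\]
where $\hat\Phi(\vartheta)=\sum\Phi(j)e(\vartheta j)$ and the sum is over edges. Apart from $(a,b)=1$, the conditions defining an edge concern $\ba$ and $\bb$ separately, and $W_e$ is a function of $\ba$ times a function of $\bb$. Each $u$ arises from at most $J^\nu$ pairs $(D,\ba)$. So it suffices to show, for every real $\vartheta$, that the kernel
\[
(1-\hat\Phi(\vartheta))\,e(\vartheta k)\,\one_{(a,b)=1}
\]
has operator norm $O(L^{-B})$ with respect to the measures $1/a$ and $1/b$ on $\A^3$.

Fractions with denominator at most $Q$ are $Q^{-2}$-separated. So $\hat\Phi\ll1$ everywhere, and $\hat\Phi(\vartheta)=1+O(1/Q)$ if $\vartheta$ is within $Q/H^2$ of such a fraction. This settles these $\vartheta$.

For any other $\vartheta$, Dirichlet's theorem gives a reduced fraction within $1/l^2$ of $h\vartheta$ whose denominator $l$ satisfies $Q/|h|<l\le H^2/Q$. Dropping the condition $(a,b)=1$ costs $O(P^{-1/2})$ in Hilbert--Schmidt norm. The only part of $k$ that involves both $\ba$ and $\bb$ is $-hb_1a_3$. Vinogradov's bilinear estimate \cite[\S13.4]{IK} states that
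\[
\sum_{x,y\le2H}\lambda_x\lambda'_y\,e(h\vartheta xy)\ll\|\lambda\|\|\lambda'\|\big((H^2/l+H+l)\log H\big)^{1/2}.
\]
So the norm is $\ll((|h|/Q+1/H)\log H)^{1/2}\ll L^{-B}$.
\end{proof}

\subsection{High moments}

Let $\mathcal S$ be a set of at most $5\ell$ integers. The \emph{pattern} of $\omega$ is the set of pairs $(p,t)\in\Pp\times\mathcal S$ with $p\mid\omega+t$. Let $N_{\mathcal S}(\omega)$ be the number of primes occurring in it, and put
\[
\Xi_{\mathcal S}=3^{R+1}\binom{N_{\mathcal S}}{R+1}.
\]

\begin{lem}\label{approx}
If $F$ is a function of the pattern with $|F|\le1$, then $|F-F^\circ|\le\Xi_{\mathcal S}$ for some $F^\circ$ that is a sum of at most $L^{O(R)}$ functions, each bounded by $2^R$ and depending on at most $R$ coordinates. Moreover $\|\Xi_{\mathcal S}\|\le2^{-R}e^{O(\ell)}$.
\end{lem}

\begin{proof}
For $\mathcal Q\subset\Pp$, let $F_{\mathcal Q}$ be the value of $F$ after erasing the pairs with $p\notin\mathcal Q$. Put $G_{\mathcal Q}=\sum_{\mathcal Q'\subset\mathcal Q}(-1)^{|\mathcal Q\setminus\mathcal Q'|}F_{\mathcal Q'}$. Then $F=\sum G_{\mathcal Q}$ and $|G_{\mathcal Q}|\le2^{|\mathcal Q|}$, and $G_{\mathcal Q}=0$ unless every prime of $\mathcal Q$ occurs in the pattern. Take $F^\circ=\sum_{|\mathcal Q|\le R}G_{\mathcal Q}$. If $N_{\mathcal S}\le R$, then $F^\circ=F$. Otherwise
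\[
|F-F^\circ|\le1+\sum_{i\le R}2^i\binom{N_{\mathcal S}}i\le\binom{N_{\mathcal S}}{R+1}\Big(1+\sum_{i\le R}2^i\binom{R+1}i\Big)\le\Xi_{\mathcal S}.
\]
Finally, $\Xi_{\mathcal S}\le2^{-R}7^{N_{\mathcal S}}$ and $\E\,49^{N_{\mathcal S}}\le\prod_p(1+240\ell/p)=e^{O(\ell)}$.
\end{proof}

\begin{proof}[Proof of \eqref{target}]
Let $\lambda\ge1$ be a constant multiple of $J^\nu L^{-B}$ such that Lemma \ref{low} holds with the bound $\lambda\|\psi\|\|\phi\|$. Write $\K^{(i)}=\cdots\K\K^*\K$ for the alternating product of $i$ factors, and define $\mathbf K^{(i)}$ likewise. Fix a good $u_0$, and put
\[
\psi_0=\one_{u_0\mid\omega}\one_{(s,u)=(0,u_0)},\qquad \psi_i=\mathbf K^{(i)}\psi_0\quad(i\le\ell).
\]
Expand $\psi_i$ as a sum over at most $L^{O(\ell)}$ paths. Each path contributes at a single point $(s,u)$. Its contribution is a constant of size at most $L^{O(\ell)}$ times a $\{0,1\}$-valued function of the pattern on some set $\mathcal S$ as above.

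Replace each of these functions by its approximation from Lemma \ref{approx}, multiplied by $\one_{u\mid\omega+s}$. This gives $\psi_i^\circ\in\mathcal H$ of degree at most $R$, with $\|\psi_i-\psi_i^\circ\|\le2^{-R}L^{O(\ell)}$. Since $R/(\ell\log L)\to\infty$, Lemma \ref{low} yields
\[
\|\psi_{i+1}\|^2=\langle\mathbf K\psi_i,\psi_{i+1}\rangle\le\lambda\|\psi_i\|\|\psi_{i+1}\|+1,
\]
with $\mathbf K^*$ in place of $\mathbf K$ for odd $i$. Hence $\|\psi_{i+1}\|\le\lambda\|\psi_i\|+1$, and $\|\psi_\ell\|\le(2\lambda)^\ell$.

We now return to the integers. Let $\delta_{n,u_0}$ be the unit vector at $(n,u_0)$, taken to be zero if $u_0\nmid n$. By translation,
\[
\|\K^{(\ell)}\delta_{n,u_0}\|^2=\sum_{s,u}\psi_\ell(n,s,u)^2\le2\sum_{s,u}\psi_\ell^\circ(n,s,u)^2+L^{O(\ell)}\sum_{\text{paths}}\Xi_{\mathcal S}(n)^2 .
\]
The right side is a sum of at most $L^{O(R)}$ periodic functions of $n$, each with size and period at most $L^{O(R)}=X^{o(1)}$. So its mean over $1\le n\le10Mu_0$ differs by $o(1)$ from its mean over $\Omega$, which is $O((2\lambda)^{2\ell})$. Summing over $u_0$, and using $|\tilde f|\le1$, we get
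\[
\sum_{n,u}\tilde f(n,u)^2\,\|\K^{(\ell)}\delta_{n,u}\|^2\le L^{O(J)}M(2\lambda)^{2\ell}.
\]

The operator $\K^{(\ell)}$ moves $n$ by at most $\ell L^{O(J)}$, and $|\U_J|\le L^{O(J)}$. So each point lies in the support of at most $L^{O(J)}$ of the vectors $\K^{(\ell)}\delta_{n,u}$. By Cauchy--Schwarz and the lower bound for $Z_J$,
\[
\langle(\K^*\K)^\ell\tilde f,\tilde f\rangle=\|\K^{(\ell)}\tilde f\|^2\le L^{O(J)}MZ_J(2\lambda)^{2\ell}.
\]
H\"older's inequality for the spectral measure of $\K^*\K$ now gives
\[
\|\K\tilde f\|^2\le\|\tilde f\|^{2-2/\ell}\langle(\K^*\K)^\ell\tilde f,\tilde f\rangle^{1/\ell}\ll L^{O(J/\ell)}\lambda^2MZ_J .
\]
Since $L^{O(J/\ell)}=O(1)$, this is \eqref{target}. The proofs of Proposition \ref{minor} and Theorem \ref{core} are complete.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{sieve}}

Take $\epsilon\le1/(10K_0)$, and let $d$ run over the products of $K_0$ distinct primes in $[H^\epsilon,H^{2\epsilon}]$. Then $d\le H^{1/5}$ and $\sum1/d\gg1$. The condition $d\mid a(u)$ puts $u$ in one reduced class modulo $d$.

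Consider the primes $u\equiv u^*\pmod{q'}$ with $a(u)\in[H,2H]$ and $d\mid a(u)$. For each $p<H^\epsilon$ with $p\nmid q'$, remove the chosen class and the class in which $p\mid a(u)$. This removes at most two of the $p-1\ge4$ reduced classes. If $\epsilon$ is small enough, the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, in dimension $2$ and with level $H^{1/5}$, gives a lower bound with main term $\gg H/(d(\log H)^3)$, uniformly in the chosen classes.

After summing over $d$, the remainders involve the moduli $q'l$ with $l\le H^{2/5}$, and for each $l$ the number of classes is at most the number of its divisors. By the Bombieri--Vinogradov theorem and Cauchy--Schwarz, their total is $O(H/(\log H)^{10})$.

Each surviving $u$ is counted for $O(1)$ values of $d$. Only $O(H^{1-\epsilon})$ values of $a(u)$ are divisible by the square of a prime $p\ge H^\epsilon$. The lemma follows.\qed

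\end{document}
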